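\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\FX}{\F\langle X\rangle}
\DeclareMathOperator{\poly}{poly}

\title{A Short Proof of Identity Testing for $+$-Regular\\
Noncommutative Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Arvind, Joglekar, Mukhopadhyay and Raja gave identity tests for two
classes of noncommutative circuits whose degree can be exponential in
their size. We derive both results from one elementary lemma. It says
that multiplying each polynomial in a homogeneous list by a monic linear
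form either leaves the linear dependencies unchanged or increases the
rank, and that comparing the forms for equality tells which case occurs.
\begin{enumerate}
\item We obtain a short, self-contained proof that $+$-regular circuits
  have a deterministic polynomial-time \emph{white-box} identity test.
  The rank bound for depth-three identities, on which the original proof
  rests, is not needed. The algorithm uses only Gaussian elimination,
  binary search and equality tests on compressed words.
\item We reprove the \emph{black-box} result that, over a large enough
  field, a nonzero sum of $s$ products of $D$ linear forms does not
  vanish on all $s\times s$ matrices.
\end{enumerate}
\end{abstract}

\section{Introduction}

Let $\F$ be a field and $X=\{x_1,\ldots,x_n\}$ a set of noncommuting
variables. The ring $\FX$ consists of the $\F$-linear combinations of
words over $X$. The study of computation in this ring goes back to Hyafil
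\cite{Hya77} and Nisan \cite{N91}. Polynomial identity testing (PIT) asks
whether a circuit computes the zero element of $\FX$. A \emph{white-box}
algorithm may read the circuit, while a \emph{black-box} algorithm may
only evaluate it on matrices. We use the following model.

\begin{definition}
A \emph{noncommutative circuit} is a directed acyclic graph with a
designated output gate. Its input gates carry variables, and each wire
carries a scalar that multiplies the value passing along it. A $+$ gate
adds any number of values, and a $\times$ gate multiplies an ordered pair
of values. The \emph{size} is the number of gates and wires.
\end{definition}

Constant inputs add nothing to the homogeneous circuits considered here,
because constant subcircuits can be evaluated and absorbed into the wire
labels. We assume that every gate has a path to the output.

For circuits of polynomial degree, Bogdanov and Wee \cite{BW05} gave a
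randomized test based on the Amitsur--Levitzki theorem \cite{AL50}. For
algebraic branching programs, Raz and Shpilka \cite{RS05} gave a
deterministic white-box test. The cost of both grows with the degree,
which can be exponential in the size of a circuit. Arvind, Joglekar,
Mukhopadhyay and Raja \cite{AJMR16} (see also \cite{AJMR19}) introduced
\emph{$+$-regular} circuits and tested them in deterministic polynomial
time regardless of the degree. They also gave a randomized black-box test
for the case of two layers of $+$ gates, which Bharadwaj and Raja
\cite{BR25} extended to any constant number of layers.

The core of the white-box test is to find the linear dependencies among
$m$ exponentially long products of linear forms. In \cite{AJMR16} the
products are made set-multilinear, and a minimal dependency is divided by
its gcd. The rank bound of Saxena and Seshadhri \cite{SS13} then shows
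that its terms differ in few positions. The algorithm discards the
products that are too far from a given one, restricts the rest to
$O(m^5)$ positions, and runs an adaptation of the Raz--Shpilka algorithm.
We know of no simpler proof in the literature. In this paper we replace
that whole argument by a single left-to-right scan, justified by a lemma
with a one-paragraph proof.

\section{Main Results}

Both theorems below are due to \cite{AJMR16}. Our contribution is the
proofs. The circuit classes are defined in Sections~\ref{sec:white}
and~\ref{sec:black}.

\begin{theorem}\label{thm:main}
Over any field $\F$, there is a deterministic algorithm that, given a
$+$-regular circuit of size $s$, decides in $\poly(s)$ time whether it
computes the zero polynomial.
\end{theorem}

\begin{theorem}\label{thm:black}
Let $f\in\FX$ be a nonzero polynomial of degree $D$ computed by a
homogeneous $\Sigma\Pi^*\Sigma$ circuit of top fan-in $s$. If $|\F|>D$,
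then $f$ does not vanish identically on $\mathbb{M}_s(\F)$.
\end{theorem}

\begin{corollary}\label{cor:black}
Homogeneous $\Sigma\Pi^*\Sigma$ circuits of size $s$ have a randomized
black-box identity test that runs in $\poly(s,n)$ time.
\end{corollary}

\begin{remark}
Field operations and zero tests count as single steps. Over a finite
field this gives polynomial bit complexity. The same convention is
implicit in \cite{AJMR16}, since over $\mathbb{Q}$ the scalars that arise
there, as here, can be as large as $2^{2^{\Omega(s)}}$.
\end{remark}

\subsection*{Outline of the proofs}

For Theorem~\ref{thm:main} we go up the circuit one layer at a time,
which reduces the problem to $m$ products of linear forms. We scan these
products from left to right, keeping a basis of their prefixes and the
expansion of every prefix in that basis. Two products are \emph{linked}
if the prefix of one occurs in the expansion of the prefix of the other.
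As long as linked products continue with the same linear form, the
expansions do not change, so we can jump to the next position where some
linked pair disagrees. There the rank must go up. Hence the scan stops at
most $m-1$ times, however long the products are. For
Theorem~\ref{thm:black} we show that the variables may be allowed to
commute everywhere except at these stops.

\subsection*{Relation to earlier work}

The layer-by-layer reduction, the encoding of linear forms as letters,
and the automaton in Section~\ref{sec:black} come from \cite{AJMR16}.
That paper also shows, for its black-box test, that $m-1$ positions
suffice to certify that a sum of $m$ products is nonzero. Our update at a
stop is one step of the Raz--Shpilka algorithm \cite{RS05}. The growth of
the rank is an elementary relative of the splitting theorem of Lovitz and
Petrov \cite{LP23}, which implies that a minimal dependent set of $m$
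product tensors varies in at most $m-2$ factors. We do not use that
theorem. What we add is the rule for jumping and its use in both proofs.

Like \cite{AJMR16}, we need the classical equality test for compressed
words \cite{Pla94,HJM96,MSU97}. Every proof must supply such a test,
because deciding whether two compressed monomials are equal is a special
case of Theorem~\ref{thm:main}. We include a proof in the appendix, so
that Theorem~\ref{thm:main} depends on nothing outside this paper.

\section{Preliminaries}

All linear forms are homogeneous. A nonzero linear form is \emph{monic}
if its first nonzero coefficient is $1$.

\begin{proposition}\label{prop:free}
Let $U_1,\ldots,U_r\in\FX$ be linearly independent and homogeneous of the
same degree $d$.
\begin{enumerate}
\item[(i)] If $\sum_b U_bG_b=0$ with $G_b\in\FX$, then every $G_b$ is
  zero.
\item[(ii)] For each $D$, the $r^D$ products $U_{b_1}\cdots U_{b_D}$ are
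  linearly independent.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a monomial $w$ and let $\gamma_b$ be its coefficient in $G_b$. For a
monomial $u$ of degree $d$, the coefficient of $uw$ in $\sum_bU_bG_b$ is
the coefficient of $u$ in $\sum_b\gamma_bU_b$. So $\sum_b\gamma_bU_b=0$,
and every $\gamma_b$ is zero. This proves (i). For (ii), group the terms
of a dependency by their first factor, apply (i), and induct on $D$.
\end{proof}

\begin{definition}
A \emph{table} for a list of polynomials $U_1,\ldots,U_m$ consists of a
set $B\subseteq[m]$ and scalars $\alpha_{ib}$ such that the $U_b$,
$b\in B$, are linearly independent and
\[
U_i=\sum_{b\in B}\alpha_{ib}U_b\qquad\text{for all } i\in[m].
\]
The pair $(i,b)$ is \emph{linked} if $\alpha_{ib}\neq0$.
\end{definition}

Thus $|B|$ is the rank of the list. If we know the coordinates of the
$U_i$ with respect to some $N$ linearly independent polynomials, Gaussian
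elimination finds a table in $\poly(m,N)$ time. The polynomials
themselves are not needed.

A \emph{word circuit} has letters at its input gates, and each other gate
concatenates two earlier words. We write $w[p..q]$ for the subword of $w$
in positions $p$ to $q$.

\begin{proposition}[\cite{Pla94,HJM96,MSU97}]\label{prop:words}
Given a word circuit of size $s$ and positions in binary, one can in
deterministic $\poly(s)$ time read a specified letter of the word at any
gate, and decide whether two specified subwords of words at gates are
equal.
\end{proposition}

\section{A white-box test for $+$-regular circuits}\label{sec:white}

A circuit is \emph{homogeneous} if its gates can be assigned degrees as
follows: input gates have degree $1$, the degree of a $\times$ gate is
the sum of the degrees of its two inputs, and a $+$ gate has the same
degree as each of its inputs. In size $s$ all degrees are at most $2^s$.

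\begin{definition}
A homogeneous circuit whose output is a $+$ gate is \emph{$+$-regular} if
its $+$ gates can be partitioned into layers so that the gates of a layer
share one degree, and each path from an input gate to the output contains
exactly one gate of each layer.
\end{definition}

A \emph{$\Pi^*\Sigma$ circuit} has only $\times$ gates, and its input
gates carry linear forms. The next theorem is proved in
Section~\ref{sec:scan}. We first deduce Theorem~\ref{thm:main} from it.

\begin{theorem}\label{thm:table}
Suppose that $m$ gates of a given $\Pi^*\Sigma$ circuit of size $s$ in
$n$ variables compute $P_1,\ldots,P_m$, each a product of $D$ linear
forms. Then a table for $P_1,\ldots,P_m$ can be found in deterministic
$\poly(s,m,n)$ time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1=d_0<d_1<\cdots<d_k$ list the number $1$ and the degrees of the $+$
gates, so that the output has degree $d_k$. For $j=0,\ldots,k$ we compute
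a table for the gates of degree $d_j$. The last table shows whether the
output is zero. The gates of degree $1$ compute linear forms that we can
write out, which gives the first table.

Suppose we have a table $(B,\alpha)$ for degree $d_j$, with basis $U_b$,
$b\in B$. Every wire lies on an input-to-output path. Along this path the
degree never decreases, and it takes the value $d_j$. So no wire leads
from a degree below $d_j$ to a degree above $d_j$. If $B$ is empty, the
output is therefore zero and we stop.

Otherwise, consider the $\times$ gates with degree in $(d_j,d_{j+1}]$. No
$+$ gate has degree strictly between $d_j$ and $d_{j+1}$, so these gates
take their inputs only from each other and from gates of degree $d_j$.
Replace each gate $i$ of degree $d_j$ by the linear form
$\sum_b\alpha_{ib}y_b$ in new noncommuting variables $y_b$. This gives a
$\Pi^*\Sigma$ circuit in which every $\times$ gate of original degree
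$d_{j+1}$ computes a product of $D=d_{j+1}/d_j$ linear forms.
Theorem~\ref{thm:table} finds a table for these products.

The substitution $y_b\mapsto U_b$ restores the original values of the
gates, and by Proposition~\ref{prop:free}(ii) it is injective on
homogeneous polynomials of degree $D$. So the same table is valid in the
original circuit. The $+$ gates of degree $d_{j+1}$ are explicit linear
combinations of these $\times$ gates, and adding their rows completes the
table for degree $d_{j+1}$. There are at most $s$ rounds, each with at
most $s$ gates and $s$ variables.
\end{proof}

\subsection{Linear dependencies in $\Pi^*\Sigma$ circuits}
\label{sec:scan}

The following lemma describes what happens to a table when each
polynomial gains one more factor.

\begin{lemma}\label{lem:step}
Let $(B,\alpha)$ be a table for homogeneous polynomials $U_1,\ldots,U_m$
of the same degree, and let $L_1,\ldots,L_m$ be monic linear forms.
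\begin{enumerate}
\item[(a)] If $L_i=L_b$ for every linked pair $(i,b)$, then $(B,\alpha)$
  is also a table for $U_1L_1,\ldots,U_mL_m$.
\item[(b)] Otherwise, $U_1L_1,\ldots,U_mL_m$ have rank greater than
  $|B|$.
\item[(c)] A table for $U_1L_1,\ldots,U_mL_m$ can be computed from
  $(B,\alpha)$ and the $L_i$ in $\poly(m,n)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:expand}
U_iL_i=\sum_{b\in B}U_b\,(\alpha_{ib}L_i).
\end{equation}
By Proposition~\ref{prop:free}(i), the $U_bL_b$ with $b\in B$ are
linearly independent, and $U_iL_i=\sum_b\gamma_bU_bL_b$ holds exactly
when $\alpha_{ib}L_i=\gamma_bL_b$ for all $b\in B$. Since the forms are
monic, this means that $\gamma_b=\alpha_{ib}$ for all $b$, and that
$L_i=L_b$ whenever $\alpha_{ib}\neq0$. This proves (a) and (b). For (c),
equation \eqref{eq:expand} gives the coordinates of each $U_iL_i$ with
respect to the linearly independent polynomials $U_bx_a$, where $b\in B$
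and $a\in[n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
Write each input form as a scalar times a monic form, writing a zero form
as $0\cdot x_1$. Then $P_i=c_iL_{i1}\cdots L_{iD}$ with monic $L_{it}$,
and we obtain $c_i$ by evaluating the circuit on the scalars. A table for
the products $L_{i1}\cdots L_{iD}$ gives coordinates for the $P_i$, and
hence a table for them. So we may assume that every $c_i$ is $1$.

Regard the distinct monic forms as letters. The circuit becomes a word
circuit computing the words $w_i=(L_{i1},\ldots,L_{iD})$. We maintain a
position $t$ and a table for the prefixes
\[
U_i^{(t)}=L_{i1}\cdots L_{it},\qquad i\in[m].
\]
At $t=0$ every prefix equals $1$, so we start with $B=\{1\}$ and
$\alpha_{i1}=1$. We then repeat the following steps.
\begin{enumerate}
\item By binary search and Proposition~\ref{prop:words}, find the largest
  $t'$ with $t\le t'\le D$ such that $w_i[t+1..t']=w_b[t+1..t']$ for all
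  linked pairs $(i,b)$.
\item If $t'=D$, return the current table.
\item Read the letters $L_{i,t'+1}$, update the table by
  Lemma~\ref{lem:step}(c), and set $t=t'+1$.
\end{enumerate}
By Lemma~\ref{lem:step}(a), applied at positions $t+1,\ldots,t'$ in turn,
the table for position $t$ is still a table for position $t'$. So steps 2
and 3 are correct. In step 3 some linked pair disagrees at position
$t'+1$, because $t'$ is maximal. By Lemma~\ref{lem:step}(b) the rank
increases. The rank starts at $1$ and cannot exceed $m$, so step 3 runs
at most $m-1$ times. As $D\le2^s$, the algorithm makes $O(m^3s)$ equality
tests in all.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{A black-box test for homogeneous $\Sigma\Pi^*\Sigma$ circuits}
\label{sec:black}

A \emph{homogeneous $\Sigma\Pi^*\Sigma$ circuit} of top fan-in $s$ adds
$s$ gates of a $\Pi^*\Sigma$ circuit that all have the same degree
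$D\ge1$. It therefore computes a polynomial
$f=\sum_{i=1}^sc_iL_{i1}\cdots L_{iD}$ with monic $L_{it}$. Let $V_t$ be
the span of the prefixes $U_i^{(t)}=L_{i1}\cdots L_{it}$. By
Lemma~\ref{lem:step}, $\dim V_t$ never decreases. Let $t_1<\cdots<t_k$ be
the positions with $\dim V_t>\dim V_{t-1}$. Then $k\le s-1$.

\subsection{Making the variables commute}

Take commuting variables $z_a$ and $y_{ra}$ for $a\in[n]$ and $r\in[k]$.
Let $\pi$ be the $\F$-linear map that rewrites a monomial by replacing
$x_a$ with $y_{ra}$ at position $t_r$, and with $z_a$ at every position
outside $\{t_1,\ldots,t_k\}$. Put $K=\F(z_1,\ldots,z_n)$.

\begin{lemma}\label{lem:project}
For $0\le t\le D$, the map $\pi$ sends $\F$-linearly independent elements
of $V_t$ to $K$-linearly independent polynomials. In particular, $f\neq0$
implies $\pi(f)\neq0$.
\end{lemma}

\begin{proof}
A matrix over $\F$ has the same rank over $K$. So it is enough to check
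the claim on one basis of $V_t$, or of a space containing $V_t$. The case
$t=0$ is clear. For $t\ge1$, let the prefixes $U_b=U_b^{(t-1)}$,
$b\in B$, be a basis of $V_{t-1}$. By induction the $\pi(U_b)$ are
independent over $K$.

If $\dim V_t=\dim V_{t-1}$, then the $U_bL_{bt}$ form a basis of $V_t$.
Their images $\pi(U_b)L_{bt}(z)$ are nonzero $K$-multiples of the
$\pi(U_b)$, so they are independent. Otherwise $t=t_r$ for some $r$, and
$V_t$ lies in the span of the $U_bx_a$. Their images $\pi(U_b)y_{ra}$ are
independent because no $y_{ra}$ occurs in any $\pi(U_b)$.
\end{proof}

\subsection{The matrix substitution}

\begin{proof}[Proof of Theorem~\ref{thm:black}]
We use the automaton of \cite{AJMR16}, which guesses the positions $t_r$.
With further commuting variables $\xi_0,\ldots,\xi_k$, let $M_a$ be the
matrix with rows and columns $0,\ldots,k$ whose nonzero entries are
\[
M_a[r,r]=\xi_rz_a,\qquad M_a[r-1,r]=y_{ra}.
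\]
The $(0,k)$ entry of $M_{a_1}\cdots M_{a_D}$ is a sum over the positions
$j_1<\cdots<j_k$ at which an off-diagonal entry is used. With $j_0=0$ and
$j_{k+1}=D+1$, the corresponding term contains the factor
$\prod_{r=0}^k\xi_r^{\,j_{r+1}-j_r-1}$, which determines the $j_r$.
Hence, in the $(0,k)$ entry of $f(M_1,\ldots,M_n)$, the coefficient of
the $\xi$-monomial for $(t_1,\ldots,t_k)$ is $\pi(f)$. This is nonzero by
Lemma~\ref{lem:project}.

The entry has degree at most $D<|\F|$ in each variable, so it is nonzero
at some point over $\F$. Finally, $k+1\le s$, and we pad the matrices
with zeros to size $s\times s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:black}]
If $f\ne0$, the proof above shows that the value of $f$ on $s\times s$
matrices of distinct commuting variables has a nonzero entry. This entry
has degree $D\le2^s$. Evaluate $f$ on matrices whose entries are chosen
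at random from a set of size $2^{s+1}$ in $\F$ or an extension of $\F$.
By the Schwartz--Zippel lemma \cite{DL78,Zip79,Sch80}, the result is
nonzero with probability at least $1/2$.
\end{proof}

\section{Conclusion}

Both tests follow from the fact that the dependencies among the prefixes
of $m$ products change at most $m-1$ times. The argument needs the
factors of all products to begin at the same positions, which is what
$+$-regularity provides. It would be interesting to find a similar
measure of progress for homogeneous circuits whose factors are not
aligned.

\appendix

\section{Equality of compressed words}

We prove Proposition~\ref{prop:words} by the splitting and merging method
of Plandowski \cite{Pla94} and of Hirshfeld, Jerrum and Moller
\cite{HJM96}. No novelty is claimed here; see \cite{Loh15} for a survey.

\begin{proof}[Proof of Proposition~\ref{prop:words}]
Identify each gate with its word, and compute all lengths in binary. We
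find a specified letter by walking down the circuit. A subword is the
concatenation of $O(s)$ gates lying on or next to the paths to its two
ends, so $O(s)$ new gates compute it. It remains to compare two gates of
equal length.

For gates $g,h$ and $1\le\ell\le\min(|g|,|h|)$, let
$\langle g,h,\ell\rangle$ be the \emph{assertion} that the last $\ell$
letters of $g$ are the first $\ell$ letters of $h$. Its \emph{weight} is
the sum of the heights of $g$ and $h$ in the circuit. To compare $g$ and
$h$ we start with the single assertion $\langle g,h,|g|\rangle$ and
rewrite it by two operations. If a direct check of a letter ever fails,
we report that the words differ.

\emph{Splitting} replaces $\langle g,h,\ell\rangle$ by at most three
assertions of smaller weight. If $\ell=1$, check it directly. Otherwise
$g=g'g''$. If $\ell\le|g''|$, the assertion is equivalent to
$\langle g'',h,\ell\rangle$. If $e=\ell-|g''|>0$, it is equivalent to
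$\langle g',h,e\rangle$ together with $g''=h[e+1..\ell]$. When $|g''|=1$,
check this last equation directly. Otherwise walk down from $h$ to the
gate $v=v'v''$ that cuts the interval $[e+1,\ell]$, leaving $p\ge1$
positions in $v'$ and $q\ge1$ in $v''$. The equation is equivalent to
$\langle v',g'',p\rangle$ together with $\langle g'',v'',q\rangle$.

\emph{Merging} replaces all assertions with the same $g$, $h$ and
$\lfloor\log_2\ell\rfloor$ by at most two. Suppose there are several,
with lengths $\ell,\ell-p_1,\ldots,\ell-p_r$, where $0<p_i<\ell/2$. Put
$u=h[1..\ell]$. Given $\langle g,h,\ell\rangle$, the assertion
$\langle g,h,\ell-p\rangle$ says that $p$ is a period of $u$, that is,
$u[j]=u[j+p]$ for all $j\le\ell-p$. If $p<q<\ell/2$ are periods, then so
is $q-p$ (a weak form of the Fine--Wilf theorem \cite{FW65}). Indeed, for
$j\le\ell-(q-p)$ we pass from $j$ to $j+q-p$ through $j+q$ if
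$j+q\le\ell$, and through $j-p\geq1$ otherwise. By Euclid's algorithm,
and since multiples of periods are periods, all the $p_i$ are periods
exactly when $\delta=\gcd(p_1,\ldots,p_r)$ is one. So the group is
equivalent to $\langle g,h,\ell\rangle$ together with
$\langle g,h,\ell-\delta\rangle$.

In each round we split every assertion and then merge. This leaves
$O(s^3)$ assertions and lowers the maximum weight. After $O(s)$ rounds
none remain, and the words are equal if no direct check has failed.
\end{proof}

\end{document}
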